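\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{times,amsmath,amssymb,amsthm,bm}
\usepackage[authoryear]{natbib}

\newcommand{\bP}{\mathbb{P}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\Alt}{\mathrm{Alt}}
\newcommand{\ih}{\hat{\imath}}
\newcommand{\bmu}{\bm{\mu}}
\newcommand{\bla}{\bm{\lambda}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title{A Short Non-Asymptotic Proof of the Lower Bound for\\ Near Optimal Arm Identification in Bandit Models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\small\noindent\textbf{Abstract:} We consider the search, with risk at most $\delta$, for an arm whose mean is within $\epsilon$ of the largest one in an exponential family bandit model. Garivier and Kaufmann proved that strategies with converging sampling proportions asymptotically need $T^*_\epsilon(\bmu)\ln(1/\delta)$ observations. Degenne and Koolen removed the convergence assumption by a minimax argument. We give a proof of less than a page, valid for every strategy, which rests on Jensen's inequality and Wald's second identity. It uses one alternative model per decision, chosen according to the samples spent on the runs that end with this decision. The resulting bound holds for every $\delta$, with an explicit correction of order $\sqrt{\ln(1/\delta)}$, and a Gaussian example shows that this order cannot be improved in general. A matching upper bound is included for completeness.}

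\section{INTRODUCTION}

A sequential test gathers observations until it can reach a decision with a prescribed risk $\delta$. In an \emph{active} test \citep{Chernoff59}, the statistician also selects the source of each observation. When only one decision is correct, it is easy to bound the duration of the test from below. One picks an alternative model under which that decision is wrong, and notes that the expected log-likelihood ratio must reach about $\ln(1/\delta)$. This argument of \citet{Wald45} was carried over to bandit models by \citet{KCG16}. By fitting the alternative to the expected numbers of draws of the arms, \citet{GK16} obtained the exact complexity of best-arm identification.

In \emph{$\epsilon$-best arm identification} \citep{EMM06}, any arm whose mean is within $\epsilon$ of the maximum is acceptable. A strategy may then spread its probability over several correct decisions, and the above argument loses a factor equal to their number. The main result of \citet[Theorem~5.2]{GK21}\footnote{Statement numbers refer to the arXiv version.} recovers this factor: for a characteristic time $T^*_\epsilon(\bmu)$ recalled below, the stopping times $\tau_\delta$ satisfy
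\begin{equation}\label{eq:main}
\liminf_{\delta\to0}\frac{\bE_{\bmu}[\tau_\delta]}{\ln(1/\delta)}\geq T^*_\epsilon(\bmu)\;,
\end{equation}
provided that the sampling rule does not depend on $\delta$ and that its proportions converge almost surely to a deterministic limit. Their proof bounds the probability of stopping before a fixed horizon, by truncating the likelihood ratio and applying the law of large numbers. They leave open the question of a tight non-asymptotic bound when several decisions are correct.

\citet{DK19} proved \eqref{eq:main} for all strategies. They also work at a fixed horizon. A minimax theorem gives them a finitely supported mixture of alternatives that is hard for every allocation, and they then control a likelihood ratio martingale, under a sub-Gaussian assumption whose relaxation they discuss. The extensions of \citet{PBC26} and \citet{BBJ26} build on this route.

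Our aim is to show that the elementary argument suffices once \emph{the alternative is allowed to depend on the decision}. We prove, for every strategy and every $\delta$, that
\[
\frac{\bE_{\bmu}[\tau_\delta]}{T^*_\epsilon(\bmu)}+C\sqrt{\bE_{\bmu}[\tau_\delta]}\;\geq\;\ln\frac{1}{K\delta}\;,
\]
where $K$ is the number of arms and $C$ is explicit. This implies \eqref{eq:main}. The proof involves no horizon, no truncation, no limit theorem, no concentration inequality and no minimax theorem.

The closest earlier argument that we know is that of \citet{Hoeffding60}. For a single stream of observations and two fixed alternatives, he combined Jensen's inequality with Wald's second identity to get an inequality of the same shape; \citet{Simons67} treated several hypotheses. We borrow this scheme, as well as the idea of \citet{GK16} of responding to an expected allocation. What we add is the way to combine them under adaptive sampling: the expected allocation is split according to the decision, and the fluctuations of the likelihood ratio are counted as extra draws. Recently, \citet[Section~6.2]{DS26} gave a general Wald inequality for adaptive designs, from which they derive the single-alternative bound of \citet{KCG16}. We do not use it, and we have not compared our argument with the remainder of their work.

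Section~\ref{sec:model} sets the notation. Section~\ref{sec:example} shows on a Gaussian example which form a non-asymptotic bound has to take. Section~\ref{sec:lb} contains the whole proof of the lower bound, and relies on Section~\ref{sec:model} only. Section~\ref{sec:ub} complements it with a matching strategy.

\section{$\epsilon$-BEST ARM IDENTIFICATION IN A BANDIT MODEL}\label{sec:model}

\subsection{Arms and Strategies}

The $K\geq2$ arms belong to a canonical one-parameter exponential family whose means range over an open interval $\cI$. The distribution of mean $x$ has density $f_x(z)=\exp\big(\theta(x)z-\psi(\theta(x))\big)$ with respect to a reference measure, and has a finite variance. Let $d(x,y)$ be the Kullback-Leibler divergence from $f_x$ to $f_y$. The function $\ln(f_x/f_y)$ is affine and its mean under $f_x$ is $d(x,y)$, so that
\begin{equation}\label{eq:affine}
\ln\frac{f_x(z)}{f_y(z)}=d(x,y)+\big(\theta(x)-\theta(y)\big)(z-x)\;.
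\end{equation}
Integrating against $f_m$ gives, for all $m,x,y\in\cI$,
\begin{equation}\label{eq:three}
d(m,y)=d(m,x)+d(x,y)+\big(\theta(x)-\theta(y)\big)(m-x)\;.
\end{equation}

A bandit model is a vector of means $\bmu\in\cI^K$. At round $t$, an $\cF_{t-1}$-measurable arm $A_t$ is drawn and yields an observation $X_t$ of density $f_{\mu_{A_t}}$. Here $\cF_t$ is generated by the first $t$ rounds and by an independent random seed. We write $N_k(t)$ for the number of draws of arm $k$ up to round $t$. A strategy consists of such a sampling rule, a stopping time $\tau$ and an $\cF_\tau$-measurable decision $\ih\in\{1,\dots,K\}$. All three may depend on $\delta$.

Fix $\epsilon\geq0$. The decision $a$ is wrong exactly on the set
\[
\Alt(a)=\Big\{\bla\in\cI^K:\ \lambda_a<\max_b\lambda_b-\epsilon\Big\}\;.
\]
We assume that these sets are non-empty; otherwise every decision is correct and there is nothing to prove.

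\begin{definition}
A strategy is \emph{$(\epsilon,\delta)$-PAC} if $\bP_{\bla}(\tau<\infty,\ \ih=a\text{ for some $a$ with }\bla\in\Alt(a))\leq\delta$ for every $\bla\in\cI^K$.
\end{definition}

\subsection{The Characteristic Time}

Let $\Sigma_K$ be the set of probability vectors on $\{1,\dots,K\}$. For $n\in\R_+^K$, put
\[
F_a(n,\bmu)=\inf_{\bla\in\Alt(a)}\sum_{k=1}^K n_k\,d(\mu_k,\lambda_k)\;.
\]

\begin{definition}
The \emph{characteristic time} is $T^*_\epsilon(\bmu)=1/D$, where $D=\max_a\sup_{w\in\Sigma_K}F_a(w,\bmu)$.
\end{definition}

This is the quantity of \citet{GK21}, who write
\[
D=\sup_{w\in\Sigma_K}\ \max_{a:\,\bmu\notin\Alt(a)}\ \min_{b\neq a}\ \inf_{\lambda_a\leq\lambda_b-\epsilon}\big[w_ad(\mu_a,\lambda_a)+w_bd(\mu_b,\lambda_b)\big]\;.
\]
Indeed, $F_a(w,\bmu)=0$ if $\bmu\in\Alt(a)$. Moreover, $\Alt(a)$ is the union over $b\neq a$ of the sets $\{\lambda_a<\lambda_b-\epsilon\}$, on which the other coordinates are best left equal to those of $\bmu$. Strict and weak inequalities give the same infimum, because $\cI$ is open and $d$ is continuous.

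The number $D$ is finite. It is positive when $\epsilon>0$: if $a$ is a best arm, every $\bla\in\Alt(a)$ differs from $\bmu$ by at least $\epsilon/2$ in some coordinate. The lower bound uses a single property of $D$, which follows from homogeneity:
\begin{equation}\label{eq:D}
F_a(n,\bmu)\leq D\sum_{k=1}^Kn_k\qquad\text{for every $a$ and every $n\in\R_+^K$.}
\end{equation}

\section{A FIRST EXAMPLE: TWO GAUSSIAN ARMS WITH EQUAL MEANS}\label{sec:example}

When only one decision is correct, the usual lower bound is $T^*_\epsilon(\bmu)\ln(1/\delta)-O(1)$. No such bound can hold in general. Take $\epsilon>0$ and two Gaussian arms of variance $1/2$, so that $d(x,y)=(x-y)^2$. If $\mu_1=\mu_2$, then $F_a(w,\bmu)=w_1w_2\epsilon^2$ on $\Sigma_2$ and $T^*_\epsilon(\bmu)=4/\epsilon^2$. The following observation is classical in sequential testing, and uses the triangular test of \citet{Anderson60} and \citet{Lorden76}.

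\begin{lemma}\label{lem:example}
In this example, there are a constant $c>0$ and $(\epsilon,\delta)$-PAC strategies such that, for $\mu_1=\mu_2$ and all small enough $\delta$,
\[
\bE_{\bmu}[\tau_\delta]\leq T^*_\epsilon(\bmu)\ln(1/\delta)-c\sqrt{\ln(1/\delta)}\;.
\]
\end{lemma}

\begin{proof}
Draw the arms in pairs, and let $G_n$ be the sum of the first $n$ differences (arm 1 minus arm 2). With $n_0=2\ln(1/\delta)/\epsilon^2$, stop at the first $n\geq1$ such that $|G_n|\geq\epsilon(n_0-n)/2$. Decide $1$ if $G_n\geq0$, and $2$ otherwise.

The decision $1$ requires $\exp(\epsilon G_n+n\epsilon^2/2)\geq1/\delta$. When this decision is wrong, the left-hand side is a positive supermartingale started at $1$, so it reaches $1/\delta$ with probability at most $\delta$. The other decision is symmetric, and the strategy is $(\epsilon,\delta)$-PAC.

At most $\lceil n_0\rceil$ pairs are ever drawn. At most $n_1=\lceil n_0-\sqrt{n_0}\rceil$ are drawn on the event $\{|G_{n_1}|\geq\epsilon\sqrt{n_0}/2\}$. For $\mu_1=\mu_2$, the probability of this event tends to $p=\bP(|\mathcal N(0,1)|\geq\epsilon/2)>0$. Hence $\bE_{\bmu}[\tau_\delta]\leq2n_0+2-(2p+o(1))\sqrt{n_0}$, where $2n_0=T^*_\epsilon(\bmu)\ln(1/\delta)$.
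\end{proof}

This test saves samples by choosing the decision that the noise happens to favor. We now show that no strategy can save more than a multiple of $\sqrt{\ln(1/\delta)}$.

\section{A SAMPLE COMPLEXITY LOWER BOUND FOR ALL STRATEGIES}\label{sec:lb}

\subsection{A Change of Distribution that Depends on the Decision}

Fix $\bmu\in\cI^K$ and let $Z_k(t)=\sum_{s\leq t}\ind_{(A_s=k)}(X_s-\mu_k)$. By \eqref{eq:affine}, the log-likelihood ratio of $\bmu$ against $\bla$ after $t$ rounds is
\begin{equation}\label{eq:L}
L_t(\bla)=\sum_{k=1}^K\Big[N_k(t)\,d(\mu_k,\lambda_k)+Z_k(t)\big(\theta(\mu_k)-\theta(\lambda_k)\big)\Big]\;.
\end{equation}

\begin{lemma}\label{lem:CD}
Consider an $(\epsilon,\delta)$-PAC strategy with $\bP_{\bmu}(\tau<\infty)=1$. For any choice of $\bla^1\in\Alt(1),\dots,\bla^K\in\Alt(K)$,
\[
\bE_{\bmu}\Big[\exp\big(-L_\tau(\bla^{\ih})\big)\Big]\leq K\delta\;.
\]
\end{lemma}

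\begin{proof}
The event $\{\tau=t,\ih=a\}$ belongs to $\cF_t$, on which $\bP_{\bla^a}$ has density $\exp(-L_t(\bla^a))$ with respect to $\bP_{\bmu}$. Summing over $t$ and $a$, the expectation equals $\sum_a\bP_{\bla^a}(\tau<\infty,\ih=a)$. Each term is at most $\delta$.
\end{proof}

\subsection{The Lower Bound}

Choose $r>0$ such that $\mu_k\pm r\in\cI$ for all $k$. Let $h$ be the largest of the $2K$ numbers $d(\mu_k\pm r,\mu_k)$, and let $V=\sum_k\sigma_k^2$, where $\sigma_k^2$ is the variance of arm $k$.

\begin{theorem}\label{thm:lb}
Let $C=(D+h)\sqrt V/r$. For every $\delta\in(0,1)$, every $(\epsilon,\delta)$-PAC strategy has either $\bE_{\bmu}[\tau]=\infty$ or
\begin{equation}\label{eq:lb}
D\,\bE_{\bmu}[\tau]+C\sqrt{\bE_{\bmu}[\tau]}\;\geq\;\ell:=\ln\frac1{K\delta}\;.
\end{equation}
In particular, if $D>0$ and $\delta\leq1/K$, then
\begin{equation}\label{eq:lb2}
\bE_{\bmu}[\tau]\;\geq\;T^*_\epsilon(\bmu)\,\ell-C\,T^*_\epsilon(\bmu)^{3/2}\sqrt{\ell}\;,
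\end{equation}
and \eqref{eq:main} holds for every family of $(\epsilon,\delta)$-PAC strategies and every $\bmu\in\cI^K$.
\end{theorem}

\begin{proof}
Write $\bE$ for $\bE_{\bmu}$ and assume that $\bE[\tau]<\infty$. Abbreviate $N_k=N_k(\tau)$, $Z_k=Z_k(\tau)$ and $S=\sum_k|Z_k|/r$.

\paragraph{Fluctuations as extra draws}
The processes $Z_k(t)$ and $Z_k(t)^2-\sigma_k^2N_k(t)$ are martingales. Stopping the second one at $\tau\wedge t$ and applying Fatou's lemma gives $\bE[Z_k^2]\leq\sigma_k^2\,\bE[N_k]$. By the Cauchy-Schwarz inequality,
\begin{equation}\label{eq:S}
r\,\bE[S]\leq\sum_k\sigma_k\sqrt{\bE[N_k]}\leq\sqrt{V\,\bE[\tau]}\;.
\end{equation}
The left-hand side of \eqref{eq:three} is non-negative. Taking $x=\mu_k$ and $m=\mu_k\pm r$ there, we get
\begin{equation}\label{eq:slope}
r\,\big|\theta(\mu_k)-\theta(y)\big|\leq d(\mu_k,y)+h\qquad\text{for all }y\in\cI\;.
\end{equation}
Inserted into \eqref{eq:L}, this shows that for every $\bla$,
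\begin{equation}\label{eq:path}
L_\tau(\bla)\leq\sum_k\Big(N_k+\frac{|Z_k|}r\Big)d(\mu_k,\lambda_k)+hS\;.
\end{equation}

\paragraph{One alternative per decision}
Define the deterministic weights
\[
n^a_k=\bE\Big[\Big(N_k+\frac{|Z_k|}r\Big)\ind_{(\ih=a)}\Big]\;,\qquad\text{so that}\qquad\sum_{a,k}n_k^a=\bE[\tau]+\bE[S]\;.
\]
Let $\eta>0$. By \eqref{eq:D}, for each $a$ there exists $\bla^a\in\Alt(a)$ such that $\sum_kn^a_k\,d(\mu_k,\lambda_k^a)\leq D\sum_kn_k^a+\eta$. The variable $L_\tau(\bla^{\ih})$ is integrable, by \eqref{eq:L} and \eqref{eq:S}. Lemma~\ref{lem:CD} with Jensen's inequality, and then \eqref{eq:path}, give
\[
\ell\;\leq\;\bE\big[L_\tau(\bla^{\ih})\big]\;\leq\;\sum_{a,k}n_k^a\,d(\mu_k,\lambda_k^a)+h\,\bE[S]\;\leq\;D\,\bE[\tau]+(D+h)\,\bE[S]+K\eta\;.
\]
Using \eqref{eq:S} and letting $\eta\to0$ proves \eqref{eq:lb}.

\paragraph{Consequences}
Let $D>0$. Inequality \eqref{eq:lb2} is obvious if $\bE[\tau]\geq\ell/D$. Otherwise it follows from \eqref{eq:lb}, by bounding $\sqrt{\bE[\tau]}$ by $\sqrt{\ell/D}$. As $\ell\sim\ln(1/\delta)$, this gives \eqref{eq:main}. If $D=0$, then \eqref{eq:lb} gives $\bE[\tau]\geq\ell^2/C^2$ for $\delta\leq1/K$, and both sides of \eqref{eq:main} are infinite.
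\end{proof}

Theorem~\ref{thm:lb} contains Theorems 5.2 and 5.3 of \citet{GK21}, without their restrictions on the sampling rule. By Lemma~\ref{lem:example}, the order $\sqrt\ell$ of the correction in \eqref{eq:lb2} cannot be reduced in general.

\begin{remark}
The usual argument compares the log-likelihood ratio, averaged over \emph{all} runs, with the probability of \emph{one} decision. This is where the number of correct decisions is lost. Above, $\bla^a$ is confronted only with the runs that end with $a$. Restricting to these runs biases the martingale $Z_k$, but \eqref{eq:S} bounds the total bias. Since $\bla^a$ is chosen after the weights $n^a$, there is no supremum to exchange with an infimum.
\end{remark}

\begin{remark}
The shape of $\Alt(a)$ played no role. The same proof applies to any active test with $M$ decisions, where $\Alt(a)\neq\emptyset$ is the set of models for which $a$ is wrong; one only replaces $\ell$ by $\ln(1/(M\delta))$. This gives a non-asymptotic form of Theorem~1 of \citet{DK19}, with no sub-Gaussian assumption.
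\end{remark}

\section{A MATCHING STRATEGY}\label{sec:ub}

For completeness, we check that $T^*_\epsilon(\bmu)$ is attained when $\epsilon>0$. This is known from \citet[Theorem~6.2]{GK21} for \emph{regular} instances, at which $w\mapsto\max_aF_a(w,\bmu)$ has a single maximizer in $\Sigma_K$, and from \citet{DK19} in general. The strategy and its analysis follow the Track-and-Stop scheme of \citet{GK16}. Ties between optimal allocations are resolved by a vanishing Tikhonov penalty, which plays the part of the ``sticky'' ordering of \citet{DK19}.

\paragraph{Sampling rule}
Let $\hat{\bmu}(t)$ be the vector of empirical means, and let $\gamma_t\geq0$. If all arms have been drawn and $\hat{\bmu}(t)\in\cI^K$, let $(a_t,w(t))$ be a (measurably chosen) maximizer over $\{1,\dots,K\}\times\Sigma_K$ of
\[
F_a\big(w,\hat{\bmu}(t)\big)-\gamma_t\,\phi(a,w)\;,\qquad\text{where }\phi(a,w)=a+\|w\|_2^2\;.
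\]
Otherwise, let $w(t)\in\Sigma_K$ be arbitrary. At round $t+1$, draw a least sampled arm if $\min_kN_k(t)<\sqrt t-K/2$. If not, draw an arm maximizing $t\,w_k(t)-N_k(t)$.

\paragraph{Stopping and decision rules}
Stop at the first $t\geq1$ such that $\max_aF_a(N(t),\hat{\bmu}(t))>\beta(t,\delta)$, and decide for a maximizer. Arms that have not been drawn contribute zero to this statistic. For $x\notin\cI$, $d(x,y)$ is understood as the Cram\'er transform of $f_y$ at $x$, which extends its definition on $\cI$.

\begin{theorem}\label{thm:ub}
Let $\epsilon>0$ and $u=\ln(1/\delta)$.
\begin{enumerate}
\item The strategy is $(\epsilon,\delta)$-PAC for the threshold
\begin{equation}\label{eq:beta}
\beta(t,\delta)=\Big(1+\frac1u\Big)\Big[u+K\ln(1+2u)+(K+1)\ln(t+1)\Big]\;.
\end{equation}
\item Consider any threshold, such as \eqref{eq:beta}, which satisfies $\beta(t,\delta)\leq g(\delta)+c\ln(t+1)$ for small $\delta$, where $c$ is a constant and $g(\delta)\sim\ln(1/\delta)$. Assume either that $\gamma_t=t^{-1/8}$, or that $\gamma_t=0$ and $\bmu$ is regular. Then $N(t)/t$ converges almost surely to a deterministic limit, and
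\[
\limsup_{\delta\to0}\frac{\bE_{\bmu}[\tau_\delta]}{\ln(1/\delta)}\leq T^*_\epsilon(\bmu)\;.
\]
\end{enumerate}
\end{theorem}

The proof is in Appendix~\ref{app:ub}. The choice $\gamma_t=t^{-1/8}$ shows that \eqref{eq:main} is tight at every $\bmu$. The choice $\gamma_t=0$ gives the sampling rule of the $\epsilon$-Track-and-Stop strategy of \citet{GK21}. Their threshold meets the condition of the second statement, which therefore covers their sample complexity bound. The validity of their particular threshold comes from a deviation inequality of \citet{KK21}, which we neither use nor reprove.

\section{CONCLUSION}

With one alternative per decision, the lower bound for $\epsilon$-best arm identification reduces to Jensen's inequality and a variance computation. This provides the non-asymptotic bound that \citet{GK21} asked for. The argument is of the kind they call high-level, since it only bounds an expected log-likelihood ratio, although it is not an instance of their single-alternative inequality.

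We made no attempt to optimize the constant $C$. It would be interesting to determine the exact second-order term of the sample complexity, in particular when several decisions are equally easy to certify.

\appendix

\section{PROOF OF THEOREM~\ref{thm:ub}}\label{app:ub}

We realize the observations by $K$ independent i.i.d.\ sequences, and write $\hat\mu_{k,n}$ for the average of the first $n$ terms of the $k$-th one. We use Chernoff's bound in the following form: $Y_{k,n}=n\,d(\hat\mu_{k,n},\mu_k)$ satisfies $\bP(Y_{k,n}>x)\leq2e^{-x}$ for all $x\geq0$. We set $Y_{k,0}=0$.

\subsection{Correctness}

For $s=u/(1+u)$, Chernoff's bound gives $\bE[e^{sY_{k,n}}]\leq1+2s/(1-s)=1+2u$. A wrong decision $a$ means that $\bmu\in\Alt(a)$, and hence that $\sum_kY_{k,N_k(t)}>\beta(t,\delta)$ for some $t\geq1$. There are at most $(t+1)^{K-1}$ possible values of $N(t)$. By a union bound, independence and Markov's inequality, the probability of error is at most
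\[
\sum_{t\geq1}(t+1)^{K-1}(1+2u)^Ke^{-s\beta(t,\delta)}=\delta\sum_{t\geq1}(t+1)^{-2}\leq\delta\;.
\]

\subsection{Sample Complexity}

Let the sampling rule, which does not depend on $\delta$, run forever. Following \citet{Lai81}, we say that a random sequence converges \emph{quickly} if, for every $\eta>0$, it stays within $\eta$ of its limit after some integrable random time.

\paragraph{The empirical means}
For $t$ larger than some $t_0(K)$, we have $\min_kN_k(t)\geq\sqrt t/2$. Otherwise, every round $s+1$ with $t/2\leq s<t$ would draw an arm with $N_k(s)<\sqrt t/2$. At most $K(\sqrt t/2+1)$ such draws can occur, which is a contradiction for large $t$.

Given $\eta>0$, let $R$ be the last $n$ such that $\max_k|\hat\mu_{k,n}-\mu_k|>\eta(2n)^{-1/4}$, or $0$ if there is none. As $d(\cdot,\mu_k)$ is convex and locally quadratic at $\mu_k$, Chernoff's bound shows that this event has probability $O(e^{-c'\sqrt n})$ for some $c'>0$. Hence $\bE[R^2]<\infty$. For $t>t_0+4R^2$ we have $\|\hat{\bmu}(t)-\bmu\|_\infty\leq\eta\,t^{-1/8}$. Thus $t^{1/8}\|\hat{\bmu}(t)-\bmu\|_\infty\to0$ quickly.

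\paragraph{The objective}
Suppose that $\rho=\|\bm m-\bmu\|_\infty/r\leq1$. By convexity $d(m_k,\mu_k)\leq\rho h$, so \eqref{eq:three} and \eqref{eq:slope} give
\[
|d(m_k,y)-d(\mu_k,y)|\leq\rho\,\big(d(\mu_k,y)+2h\big)\qquad\text{for all }y\in\cI\;.
\]
Taking weighted sums and infima, $|F_a(w,\bm m)-F_a(w,\bmu)|\leq\rho(D+2h)$ for all $a$ and all $w\in\Sigma_K$. Therefore $e_t=\sup_{a,w}|F_a(w,\hat{\bmu}(t))-F_a(w,\bmu)|$ satisfies $t^{1/8}e_t\to0$ quickly.

As an infimum of linear functions, $F_a(\cdot,\bmu)$ is concave and upper semicontinuous on $\Sigma_K$. It is also lower semicontinuous: for any $\eta\in(0,1)$, every $w'$ close enough to $w$ satisfies $w'\geq(1-\eta)w$ coordinatewise, and then $F_a(w',\bmu)\geq(1-\eta)F_a(w,\bmu)$.

\paragraph{The targets}
On the compact set $\{(a,w):F_a(w,\bmu)=D\}$, the penalty $\phi$ has a unique minimizer $(a^*,w^*)$. Indeed, $0<\|w\|_2^2\leq1$ forces $a^*$ to be the smallest possible index, and $w^*$ is then the point of least norm of a convex set. Once $\hat{\bmu}(t)\in\cI^K$, comparing $(a_t,w(t))$ with $(a^*,w^*)$ gives
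\[
F_{a_t}(w(t),\bmu)-\gamma_t\phi(a_t,w(t))\geq D-\gamma_t\phi(a^*,w^*)-2e_t\;.
\]
It follows that $F_{a_t}(w(t),\bmu)\geq D-(K+1)\gamma_t-2e_t$ and, if $\gamma_t>0$, that $\phi(a_t,w(t))\leq\phi(a^*,w^*)+2e_t/\gamma_t$.

By compactness, for every $\eta>0$ there exists $\xi>0$ such that the conditions $F_a(w,\bmu)\geq D-\xi$ and $\phi(a,w)\leq\phi(a^*,w^*)+\xi$ imply $\|w-w^*\|_\infty\leq\eta$. If $\bmu$ is regular, the first condition is enough. In both cases of the theorem, $w(t)\to w^*$ quickly.

\paragraph{The proportions}
Let $\eta\in(0,1)$, and let $T$ be an integrable, integer-valued time such that $\|w(s)-w^*\|_\infty\leq\eta$ for $s\geq T$. The numbers $s\,w_k(s)-N_k(s)$ sum to zero over $k$. Hence an arm $k$ drawn at round $s+1$ satisfies $N_k(s)<\sqrt s$ or $N_k(s)\leq s\,w_k(s)$. Looking at the last draw of arm $k$ up to round $t$, we obtain
\[
N_k(t)\leq\max\big\{T,\ \sqrt t+1,\ t(w_k^*+\eta)+1\big\}\;.
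\]
For $t\geq T/\eta+1/\eta^2$, this gives $N_k(t)/t\leq w_k^*+2\eta$ for all $k$. Both vectors sum to one, so $\|N(t)/t-w^*\|_\infty\leq2K\eta$. Thus $N(t)/t\to w^*$ quickly, and in particular almost surely.

\paragraph{The stopping time}
The stopping statistic divided by $t$ is at least $F_{a^*}(N(t)/t,\bmu)-e_t$, which converges quickly to $D$. Let $\eta\in(0,D/2)$. There is an integrable, integer-valued time $T'\geq1$, not depending on $\delta$, from which on the statistic is at least $t(D-\eta)$ and $c\ln(t+1)\leq\eta t$. For small $\delta$, it follows that
\[
\tau_\delta\leq T'+\frac{g(\delta)}{D-2\eta}+1\;.
\]
We conclude by taking expectations, dividing by $\ln(1/\delta)$, and letting first $\delta$ and then $\eta$ tend to zero.\qed

\end{document}
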